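\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{subsection}

\newcommand{\BC}{\mathbb C}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BA}{\mathbb A}
\newcommand{\CA}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\CD}{\mathcal D}
\newcommand{\CF}{\mathcal F}
\newcommand{\CG}{\mathcal G}
\newcommand{\CP}{\mathcal P}
\newcommand{\ba}{\mathbf a}
\newcommand{\irr}{\mathrm{irr}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\GL}{GL}

\title{Mixed Hodge numbers of character varieties in all weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

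\begin{document}

\begin{abstract}
We compute a part of the mixed Hodge polynomial of character varieties for every simple simply connected group. Arrange the mixed Hodge numbers in rows according to the degree minus half the weight. For a surface of genus $g$ with $n$ punctures we determine the first rows completely, in all weights. The number of these rows grows linearly with $2g+n$. They consist of tautological classes, and their generating function is the Atiyah--Bott series plus its reflection. In type $A$ these are the two extreme terms of the formula conjectured by Hausel, Letellier and Rodriguez-Villegas. For the proof we insert full twists into the defining equation. Kazhdan--Lusztig cells show that an extra twist only shifts the classes of high weight. Curious hard Lefschetz then shows that it has no effect on the classes of low and middle weight, which can therefore be read off in the limit of infinitely many twists.
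\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Character varieties}
Let $G$ be a simple simply connected complex group with Borel subgroup $B=TU$ and Weyl group $W$. Let $r$ be its rank, $N=\dim U$, and $2=d_1<d_2\leq\cdots\leq d_r$ the degrees of its basic invariants. Fix $g\geq0$, $n\geq1$ and $t_1,\ldots,t_n\in T$. Denote the centralizer of $t_i$ by $L_i$ and its conjugacy class by $\CC_i$. We study
\[
X=\Big\{(a_i,b_i,c_j)\in G^{2g}\times\prod_{j=1}^n\CC_j\;:\;\prod_{i=1}^g[a_i,b_i]\prod_{j=1}^nc_j=1\Big\}^{\irr}\Big/G .
\]
The superscript means that the entries do not lie in a common proper parabolic subgroup. Such a tuple has finite centralizer, so the product map is a submersion there. Hence $X$ is a smooth Deligne--Mumford stack of even dimension $d=(2g-2)\dim G+\sum\dim\CC_i$.

For generic $t_i$ all solutions are irreducible, and $X$ is the usual character variety. For $n=1$ and $t_1$ central we get the irreducible local systems on a closed surface, possibly twisted. We write $\nu$ for the total number of positive roots of $L_1,\ldots,L_n$. It is zero when all $t_i$ are regular.

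\subsection{Cohomology}
For $k,s\in\frac12\BZ$ with $k+s\in\BZ$ put
\[
H^{k,s}(X)=\Gr^W_{2k}H^{k+s}(X,\BC),\qquad H(X;z,u)=\sum_{k,s}\dim H^{k,s}(X)\,z^ku^s .
\]
We call $\bigoplus_kH^{k,s}$ the \emph{$s$-th row}. The symplectic class has bidegree $(2,0)$, so it acts along the rows.

For $\GL_m$ and generic eigenvalues, a formula for $H(X;z,u)$ as a sum over partitions was conjectured in \cite{HRV,HLRV}. Those papers prove its Euler characteristic specialization, and \cite{HRV} proves the full formula for closed surfaces in rank two. The Betti numbers were found by Schiffmann \cite{Sc} and Mellit \cite{M2}, and the pure part in the twisted case by Schiffmann and Vasserot \cite{SV}. Mellit \cite{M1} proved the curious hard Lefschetz theorem, which makes each row symmetric about $k=d/2$.

For other groups less is known. Curious hard Lefschetz was recently established by Su \cite{Su}. Point counts give Euler characteristics, see for example \cite{KNP}. Gauge theory in the style of \cite{AB} reaches the cohomology of small degree, but this is only a short initial piece of each row. We know of no formula for $H(X;z,u)$ for general $G$, even a conjectural one.

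\subsection{Main results}
Besides the classes restricted from the ambient space, $X$ carries tautological classes $\omega_1,\ldots,\omega_r$ of bidegrees $(d_j,d_j-2)$, recalled in Section \ref{ssec:taut}. The first is the symplectic class. Thus there is a map to $\bigoplus H^{k,s}(X)$ from the bigraded algebra
\[
\CA=H^*_G\big(G^{2g}\times\CC_1\times\cdots\times\CC_n\big)[\omega_1,\ldots,\omega_r].
\]
With $P_i(x)=\sum_j\dim H^{2j}(\CC_i)\,x^j$, the Hilbert series of $\CA$ is the two-variable Atiyah--Bott series
\[
A(z,u)=\prod_{j=1}^r\frac{(1+z^{d_j}u^{d_j-1})^{2g}}{(1-z^{d_j}u^{d_j})(1-z^{d_j}u^{d_j-2})}\;\prod_{i=1}^nP_i(zu).
\]

\begin{thm}\label{thm:main}
There is a number $m_0$, depending only on $G$, with the following property. Suppose $2g+n\geq m_0$ and $s\leq\frac{2g+n}{4}-\nu$. Then
\begin{enumerate}
\item the map $\CA^{k,s}\to H^{k,s}(X)$ is bijective for all $k\leq d/2$;
\item the map $\omega_1^j:H^{d/2-j,s}(X)\to H^{d/2+j,s}(X)$ is bijective for all $j\geq0$;
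\item the coefficient of $u^s$ in $H(X;z,u)$ equals the coefficient of $u^s$ in
\[
A(z,u)+z^d\,A(z^{-1},u)\;\in\;\BQ(z)[[u]].
\]
\end{enumerate}
In particular, these rows are entirely tautological.
\end{thm}

There is no restriction on the weight, and no genericity assumption. In type $A$, substitute $z=-(t/q)^{1/2}$ and $u=-(qt)^{-1/2}$. Up to normalization, the two summands in (3) become the terms of the conjectural formula indexed by the one-row and the one-column partition.

\begin{example}
Suppose that the $t_i$ are regular and $G$ is not of type $A$. The first two rows are
\[
\frac{1-z^{d+2}}{1-z^2}\qquad\text{and}\qquad nr\,\frac{z-z^{d+1}}{1-z^2}+2g\,\frac{z^2-z^{d}}{1-z^2}.
\]
\end{example}

The theorem does not give the whole mixed Hodge polynomial. We say nothing about the later rows, and the constant $\frac14$ is not optimal.

\subsection{$P=W$}
Assume that the $t_i$ are generic in the sense of \cite{Su}, and let $h:X_D\to\BA^{d/2}$ be the Hitchin map of the corresponding space of Higgs bundles. Write $Rh_*\BC[d/2]=\bigoplus_k\CP_k[-k]$ with $\CP_k$ perverse. The $P=W$ theorem, proved for $\GL_m$ in \cite{MS,HMMS} and for all $G$ in \cite{Su}, identifies $H^{k,s}(X)$ with $H^{s-d/2}(\BA^{d/2},\CP_k)$. So the row index is the cohomological degree along the Hitchin base. For $k\leq d/2$, relative hard Lefschetz gives $\CP_k\cong\CP_k^{\mathrm{prim}}\oplus\CP_{k-2}$, and we obtain

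\begin{cor}
Under the hypotheses of Theorem \ref{thm:main}, for $k\leq d/2$ the dimension of $H^{s-d/2}(\BA^{d/2},\CP^{\mathrm{prim}}_k)$ is the coefficient of $z^ku^s$ in $(1-z^2)A(z,u)$. It vanishes if $k>3s$.
\end{cor}

This is an analogue of Nori's connectivity theorem \cite{N} for the Hitchin fibration. The range does not depend on the coefficient system, as in the uniform stability theorems of \cite{MPPR}.

\subsection{Two kinds of cells}
We add flags at the punctures, release the eigenvalues at the last puncture, and insert $M$ full twists into the equation. This produces varieties $Y_M$ with mixed Hodge numbers $h_M(k,s)$. We prove three facts about them.

First, $h_M(k,s)=h_M(D+2NM-k,s)$ for a certain $D$. This is curious hard Lefschetz, and it comes from a decomposition into cells. The method is that of \cite{M1}, and for general $G$ with fixed eigenvalues it is carried out in \cite{Su}. Since we need a different family of varieties, Section \ref{sec:cells} gives a complete argument.

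Second, $h_M(k,s)=h_{M+1}(k+2N,s)$ when $k$ is large compared with $s$. This comes from two-sided Kazhdan--Lusztig cells (Section \ref{sec:KL}). The full twist acts on each of them by a shift \cite{Ma,BFO}. We observe that this shift raises the row, except on the cells $\{1\}$ and $\{w_0\}$.

Third, as $M\to\infty$ the cohomology of $Y_M$ tends to that of a homotopy fibre, which is freely generated by tautological classes. Limits of powers of the full twist are familiar from link homology \cite{R,EH}, and its action on cells was applied to Deligne--Lusztig varieties in \cite{BDR}.

The first two facts give $h_M(k,s)=h_{M+1}(k,s)$ for all $k$ up to and beyond the middle. The third then computes $h_0$ (Section \ref{sec:twists}). In Section \ref{sec:fixing} we fix the eigenvalues again and remove the flags.

\section{Generalities}

Cohomology has complex coefficients. The letter $C$ denotes constants that depend only on $G$ and may change from line to line.

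\subsection{Rows}
Let $V$ be a locally closed subvariety of a smooth variety $Z$, and fix an integer $c_0$, the \emph{expected codimension}. We set
\[
H^{k,s}(V)=\Gr^W_{2k+2c_0}H_V^{k+s+2c_0}(Z).
\]
The group $H^*_V(Z)$ is dual to $H^*_c(V)$. If $V$ is smooth of codimension $c_0+e$, we recover the ordinary cohomology of $V$ shifted by $(e,e)$. For a closed subset $V'\subset V$ there is an exact sequence of modules over $\Gr^WH^*(V)$,
\begin{equation}\label{eq:les}
H^{k,s}(V')\to H^{k,s}(V)\to H^{k,s}(V\setminus V')\to H^{k,s+1}(V').
\end{equation}
If $T$ acts, we define $H_T^{k,s}$ using finite-dimensional approximations of the Borel construction. Everything in this subsection applies to it as well.

\begin{lem}\label{lem:codim}
If $V'$ has codimension at least $c_0+e$ in $Z$, then $H^{k,s}(V)\cong H^{k,s}(V\setminus V')$ for $s<e-1$.
\end{lem}
\begin{proof}
The weights of $H^j_c(V')$ are at least $2(j-\dim V')$, see \cite{D}. Hence $H^{k,s}(V')=0$ for $s<e$.
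\end{proof}

A class $\omega$ of bidegree $(2,0)$ has the \emph{Lefschetz property with middle weight $D$} if $\omega^j:H^{D/2-j,s}\to H^{D/2+j,s}$ is bijective for all $j$ and $s$. By \eqref{eq:les} and the five lemma, this property can be checked on the cells of a cell decomposition. Here a cell decomposition is a finite filtration by closed subsets, and the cells are the successive differences. A non-degenerate invariant $2$-form on a torus $S$ has the Lefschetz property with middle weight $\dim S$, see \cite[\S2.6]{M1}.

\subsection{Tautological classes}\label{ssec:taut}
We say that a class has \emph{type $k$} if it lies in the summand $I^{k,k}$ of Deligne's splitting. This splitting is functorial, exact and multiplicative. A mixed Hodge structure of Tate type is the direct sum of its $I^{k,k}$.

Let $\mu:(Z,V)\to(G,E)$ be a map of pairs, and let $\eta\in H^m(G)$ vanish on $Z$ and on $E$. Lift $\eta$ to $H^m(G,E)$. Its pullback to $H^m(Z,V)$ is the coboundary of a class in $H^{m-1}(V)$, which we call a \emph{transgression} of $\eta$. It is unique up to classes coming from $Z$ and $E$. If $\eta$ has type $k$, we choose the transgression of type $k$. The same construction works equivariantly.

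The ring $H^*(G)$ is the exterior algebra on primitive classes $\eta_j$ of degree $2d_j-1$ and type $d_j$ \cite{D}. They extend to $H^*_G(G)$, as integrals of characteristic classes over the circle, and the extensions are additive under multiplication in $G$. So they vanish on commutators. They also vanish on $\CC_i$, which has no odd equivariant cohomology. We define $\omega_j\in H^*(X)$ as the restriction of an equivariant transgression of $\eta_j$ for the product map and $E=\{1\}$. Compare \cite{Sh} and \cite[\S4]{M1}. A different choice changes the map from $\CA$ by an automorphism of $\CA$.

\section{Cell decompositions}\label{sec:cells}

\subsection{Words}
Fix a non-degenerate invariant form $\langle\,,\rangle$ on the Lie algebra of $G$. A \emph{word} on a variety is a sequence $f_1,\ldots,f_p$ of maps to $G$, called letters. Following \cite[\S3]{M1}, we define its \emph{form} by
\[
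(f|f')=\langle f^{-1}df\wedge df'f'^{-1}\rangle,\qquad (f_1|\cdots|f_p)=\sum_{i=2}^p(f_1\cdots f_{i-1}|f_i).
\]
The following rules use only the invariance of $\langle\,,\rangle$ and the orthogonality of $\operatorname{Lie}U$ to $\operatorname{Lie}B$.
\begin{enumerate}
\item[(a)] Merging $f_i,f_{i+1}$ into one letter subtracts $(f_i|f_{i+1})$ from the form. Also $(f_1|\cdots|f_p)=-(f_p^{-1}|\cdots|f_1^{-1})$.
\item[(b)] We have $(f|f')=0$ if one letter is constant, if $f'=f^{-1}$, or if one letter lies in $U$ and the other in $B$. For letters in $B$ the form depends only on their projections to $T$.
\item[(c)] We have $d(f_1|\cdots|f_p)=\sum f_i^*\eta-(f_1\cdots f_p)^*\eta$. Here $\eta$ is a non-zero bi-invariant $3$-form. It changes sign under inversion and vanishes on $B$.
\end{enumerate}
We normalize $\eta_1=-[\eta]$. Two words are \emph{equivalent} if they have the same product and the same form. By (a), a subword may be replaced by an equivalent one.

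For a simple root $\alpha$, let $x_\alpha(y)$ and $\dot s_\alpha$ be the images of $\left(\begin{smallmatrix}1&y\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ in $G$. Put $m_\alpha(y)=x_\alpha(y)\dot s_\alpha$. A sequence $\beta=(\alpha_1,\ldots,\alpha_\ell)$ defines the word $m_{\alpha_1}(y_1),\ldots,m_{\alpha_\ell}(y_\ell)$ on $\BA^\ell$, which we denote by $m_\beta(y)$. Its partial products identify $\BA^\ell$ with the variety of galleries of type $\beta$ in $G/B$ that start at $B$. We fix a reduced expression for each element of $W$. The \emph{full twist} $\pi$ is the expression for $w_0$ repeated twice.

\subsection{Blocks}
\begin{defn}
A \emph{block} is one of the following smooth varieties with a word.
\begin{enumerate}
\item A \emph{handle} is $G\times G$ with the word $a,b,a^{-1},b^{-1}$.
\item A \emph{puncture} is $G\times^BtU$ with the word $\gamma,tv,\gamma^{-1}$. Here $t\in T$ is fixed, $\gamma\in G$ and $v\in U$.
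\item A \emph{twist} is $\BA^{2N}$ with the word $m_\pi(y)$.
\end{enumerate}
A handle has \emph{complexity} $2$, and the other blocks have complexity $1$.
\end{defn}
The word of a puncture lives on $G\times tU$. Its product and its form descend to the block, by (a) and (b).

Let $Z$ be a product of blocks, with $g$ handles and total complexity $\chi$. Since $r\leq N$, we have
\begin{equation}\label{eq:dim}
2N\chi\leq\dim Z\leq3N\chi .
\end{equation}
Let $\mu:Z\to G$ and $\omega$ be the product and the form of the concatenated word. We put
\[
Y=\mu^{-1}(B),\qquad D=\dim Z-2N,
\]
and give $Y$ the expected codimension $N$. Let $\bar\mu:Y\to T$ be the projection of $\mu$. The $\eta_j$ vanish on $Z$, and on $B$ because they are primitive of degree greater than one. So they have transgressions $\omega_j\in H^*(Y)$. By (c) we have $d\omega=-\mu^*\eta$. Hence we can choose $\omega_1$ so that it agrees with $[\omega]$ in $\Gr^W_4H^2$ on every smooth subvariety of $Y$.

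\begin{lem}\label{lem:moment}
The torus $T$ acts on $Z$ so that $\mu$ is conjugated. The pullback of $\omega$ under the action map $T\times Y\to Y$ is $\omega+2\langle d\log\tau\wedge d\log\bar\mu\rangle$, where $\tau$ is the coordinate on $T$.
\end{lem}
\begin{proof}
Let $T$ conjugate $a$ and $b$, and multiply $\gamma$ on the left. On a twist, let it rescale the coordinates according to $\tau\,m_\alpha(y)=m_\alpha(\alpha(\tau)y)\,s_\alpha(\tau)$. In each case the new word is equivalent to the old one with $\tau$ put in front and $\tau^{-1}$ behind. For a twist this follows from (b). For the other blocks, the corrections from splitting a letter and its inverse cancel by (a). So the pullback is $\omega+(\tau|\mu|\tau^{-1})$, which we evaluate on $Y$ by (b).
\end{proof}

\subsection{Stratification}
A point of $Z$ defines a chain of flags $B=F_0,F_1,\ldots,F_{2\chi}=\mu B$. A handle contributes its four partial products. A puncture contributes $\gamma B$ and $\gamma tv\gamma^{-1}B$. A twist contributes the middle and the end of its gallery. Each contribution is translated by the product of the preceding blocks.

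Stratify $Z$ by the relative positions $w_i$ of $F_{i-1}$ and $F_i$. These come in pairs $w,w^{-1}$, and the codimension of a stratum is
\[
e=\tfrac12\sum_i(N-\ell(w_i)).
\]
In particular, at most $e$ of the $\chi$ pairs differ from $w_0,w_0$. Let $\beta$ be the concatenation of the reduced expressions of the $w_i$, and let $\ell$ be its length. The chain refines uniquely to a gallery of type $\beta$, with coordinates $y\in\BA^\ell$. For each handle, we also have the torus parts $\tau_a,\tau_b\in T$ of the Bruhat factorizations of $a$ and $b$.

\begin{prop}\label{prop:strata}
These functions make the stratum an iterated affine bundle of relative dimension $e$ over $\BA^\ell\times T^{2g}$. On the stratum the word of $Z$ is equivalent to
\[
m_\beta(y),\;v,\;h_0,\;h_1,\ldots,h_{4g},
\]
where $v$ lies in $U$ and $h_0\in T$ is constant. Each handle contributes four consecutive letters $h_i$, which are $W$-translates of $\tau_a,\tau_b,\tau_a^{-1},\tau_b^{-1}$ in this order.
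\end{prop}
\begin{proof}
The first claim can be checked one block at a time, and it is clear for a twist. For a puncture, $F_1$ determines $\gamma$. The condition imposed by $F_2$ confines $v$ to a coset of $U\cap\gamma^{-1}B\gamma$, a unipotent group of dimension $N-\ell(w_1)$.

For a handle we lift the chain to $G/U$. Let $E_0,\ldots,E_4$ be the cosets of $1$, $a$, $ab$, $aba^{-1}$ and $[a,b]$. To give these cosets is the same as to give $y,\tau_a,\tau_b$. Put $\phi=aba^{-1}$ and $\phi'=\phi a^{-1}\phi^{-1}$. The map $(a,b)\mapsto(\phi,\phi')$ is an automorphism of $G\times G$, with $a=\phi^{-1}\phi'^{-1}\phi$, $ab=\phi a$ and $[a,b]=\phi'a$. These formulas show that $(a,b)$ has the given chain if and only if
\[
\phi(E_0,E_1)=(E_3,E_2),\qquad\phi'(E_1,E_2)=(E_4,E_3).
\]
The pairs to be matched have the same relative position in $U\backslash G/U$. So $\phi$ and $\phi'$ range over torsors for unipotent groups of dimensions $N-\ell(w_1)$ and $N-\ell(w_2)$.

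For the second claim, replace $a,b,\gamma$ by their Bruhat factorizations, taking $\gamma$ with trivial torus part. Replace their inverses by the inverse factorizations. By (a) the new word is equivalent to the old one. By (b) we can split it into letters that lie in $U$, lie in $T$, or equal some $\dot s_\alpha$. Two such letters have zero form unless both are non-constant letters in $T$. So we can move the torus letters to the right end, keeping the order of the non-constant ones. Finally, going from left to right, we rewrite each product $v\dot s_\alpha$ with $v\in U$ as $m_\alpha(y)v'$ with $v'\in U$.
\end{proof}

On $Y$ the gallery returns to $B$. We subdivide further by the Schubert cells that contain the flags of the gallery. As in \cite[\S5.4]{M1}, these form a \emph{walk} in $W$ from $1$ to $1$, whose steps go up, go down or stay.

\begin{prop}\label{prop:cells}
This is a $T$-invariant cell decomposition of $Y$. A cell whose walk goes up $p$ times has codimension $c=e+p$ in $Z$. It is an iterated affine bundle over the torus
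\[
S=(\BC^*)^{\{\mathrm{stays}\}}\times T^{2g},\qquad\dim S=\dim Z-2c .
\]
On the cell, $\omega$ and $\bar\mu$ are the form and, up to a constant, the product of a word of homomorphisms $S\to T$. This word has one letter $w\alpha^\vee$ for each step $\alpha$ that stays at $w$, evaluated on the coordinate of that step. These letters are followed by $h_1,\ldots,h_{4g}$.
\end{prop}
\begin{proof}
Suppose that an initial part of $m_\beta(y)$ is equivalent to a word $v,\ldots,\dot w,v'$. Here $v,v'$ lie in $U$, the dots are torus letters, and $\dot w$ is a constant lift of $w\in W$. Append $m_\alpha(y_i)$ and write $v'm_\alpha(y_i)=x_\alpha(y')\dot s_\alpha v''$ with $v''\in U$. The new coordinate $y'$ is $y_i$ plus a function of the earlier ones.

If $ws_\alpha>w$, then $x_\alpha(y')$ moves left into $v$. The walk goes up and $y'$ is free. If $ws_\alpha<w$ and $y'=0$, the walk goes down. If $ws_\alpha<w$ and $y'\neq0$, write $\dot w=\dot w'\dot s_\alpha$ and use
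\[
\dot s_\alpha\,x_\alpha(y')\,\dot s_\alpha=x_\alpha(-1/y')\,\alpha^\vee(1/y')\,\dot s_\alpha\,x_\alpha(-1/y').
\]
Both sides depend on one variable, so they are equivalent as words. The first factor on the right moves into $v$, and the second becomes the torus letter $(w\alpha^\vee)(y')$. The walk stays. All these moves are allowed by (b). The dimensions follow because the walk goes down $p$ times and stays $\ell-2p$ times.
\end{proof}

\subsection{Non-degeneracy}
Fix a cell. Let $\varphi:\operatorname{Lie}S\to\operatorname{Lie}T$ be the differential of $\bar\mu$. The coordinates of $S$ are units on the cell, so $T$ acts on $S$ by translations. Let $\psi:\operatorname{Lie}T\to\operatorname{Lie}S$ be the differential of this action. Then $\varphi\psi=0$, and Lemma \ref{lem:moment} gives
\begin{equation}\label{eq:moment}
\omega(\psi x,\xi)=2\langle x,\varphi\xi\rangle .
\end{equation}

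\begin{prop}\label{prop:nondeg}
The form $\omega$ is non-degenerate on $S$.
\end{prop}
\begin{proof}
Let $\varphi_i$ be the differentials of the letters in Proposition \ref{prop:cells}, so that $\varphi=\sum\varphi_i$. The role of the Seifert surface of \cite[\S6]{M1} is played by the bilinear form
\[
\Sigma(\xi,\xi')=\sum_{i<j}\langle\varphi_i\xi,\varphi_j\xi'\rangle+\tfrac12\sum_i\langle\varphi_i\xi,\varphi_i\xi'\rangle=\tfrac12\big(\omega(\xi,\xi')+\langle\varphi\xi,\varphi\xi'\rangle\big).
\]
It is block triangular, with one diagonal block for each stay and one for each handle. The block of a stay is $\frac12\langle\alpha^\vee,\alpha^\vee\rangle\neq0$. In suitable coordinates $(x_1,x_2)$ the four letters of a handle are $wx_1$, $x_2$, $-x_1$ and $-w'x_2$, for some $w,w'\in W$. The block of the handle is then
\[
\langle wx_1+x_2,\;x_2'-x_1'-w'x_2'\rangle+\langle x_1,\;x_1'+w'x_2'\rangle ,
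\]
which is non-degenerate. So $\Sigma$ is non-degenerate. If $\xi'$ is in the kernel of $\omega$, then $\varphi\xi'=0$ by \eqref{eq:moment}. Therefore $\Sigma(\cdot,\xi')=0$ and $\xi'=0$.
\end{proof}

A cell of codimension $c$ contributes the cohomology of $S$ shifted by $(c-N,c-N)$. Its middle weight is $\dim S+2(c-N)=D$. We conclude:

\begin{cor}\label{cor:CHL}
The groups $H^*_Y(Z)$ are of Tate type, and $\omega_1$ has the Lefschetz property on $Y$ with middle weight $D$.
\end{cor}

\section{Two-sided cells}\label{sec:KL}

\subsection{Sheaves on the flag variety}
We use mixed Hodge modules \cite{Sa} and write $\CF\{k,s\}=\CF[k+s](k)$. Let $\Delta_w$ be the extension by zero of $\BQ\{\ell(w),\ell(w)\}$ from the Schubert cell $BwB/B$. Let $\IC_w$ be the intersection complex with the same restriction to that cell. The objects $\Delta_w\{k,s\}$ and the objects $\IC_w\{k,s\}$ generate the same triangulated category $\CD$.

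An object of $\CD$ is a successive extension of the composition factors of its perverse cohomology, each placed in its degree. These have the form $\IC_x\{k,s\}$, and we call them its \emph{constituents}. A constituent of the middle term of a triangle is a constituent of one of the outer terms. Consequently, for a triangulated functor $K$ on $\CD$, each constituent of $K\CF$ is a constituent of $K\CF'$ for some constituent $\CF'$ of $\CF$.

For a smooth $Z$ with a map $\mu$ to $G$, put
\[
K_Z\CF=\mathrm{act}_!(\BQ_Z\boxtimes\CF)\{\dim Z,\dim Z\},\qquad\mathrm{act}(x,F)=\mu(x)F .
\]
Then $K_{Z\times Z'}=K_ZK_{Z'}$. We write $K_\beta$ for the functor attached to $m_\beta$. On $B$-equivariant objects it is convolution with the corresponding standard sheaves. So it preserves $\CD$, and $K_\beta\IC_w$ depends only on the positive braid of $\beta$. The constituents $\IC_x\{k,s\}$ of $K_\beta\IC_w$ satisfy $x\leq_{LR}w$ in the two-sided preorder of \cite{KL}. The highest two-sided cell is $\{1\}$ and the lowest is $\{w_0\}$. We call the other cells \emph{intermediate}.

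\begin{lem}\label{lem:C0}
There is a constant $C_0\geq1$ such that for all $\beta$ and $w$, the constituents $\IC_x\{k,s\}$ of $K_\beta\IC_w$ satisfy $s\geq-C_0$ and $-C_0\leq k\leq\ell(\beta)+C_0$.
\end{lem}
\begin{proof}
The object $K_\alpha\Delta_w$ is either $\Delta_{s_\alpha w}$ or an extension of $\Delta_w$, $\Delta_w\{1,0\}$ and $\Delta_{s_\alpha w}\{1,1\}$. So the bounds hold with $C_0=0$ for standard objects. Passing from the $\IC$'s to the $\Delta$'s and back involves finitely many shifts.
\end{proof}

\subsection{The full twist}
Let $\ba$ be Lusztig's function. It is constant on two-sided cells and satisfies $\ba(w)\leq\ell(w)$. Multiplication by $w_0$ permutes the cells. See \cite{L1} for these facts. We use the following known result.

\begin{thm}\label{thm:twist}
The object $K_\pi\IC_w$ has exactly one constituent in the two-sided cell of $w$. It is $\IC_w\{k_w,s_w\}$, where
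\[
k_w=N-\ba(w)+\ba(w_0w),\qquad s_w=N-\ba(w)-\ba(w_0w).
\]
\end{thm}
Indeed, by \cite[Proposition 4.1]{BFO} (see also \cite{BDR}), the functor $K_\pi[2\ba(w)-2N]$ is t-exact on the subquotient category of the cell. So there is no cancellation in the Grothendieck group. In that group $K_\pi$ acts as $q^{-2N}T_{w_0}^2$, where $q$ is the class of $\BQ(-1)$. By \cite{Ma} or \cite{L2}, the element $T_{w_0}^2$ acts on the cell by the scalar $q^{N+\ba(w)-\ba(w_0w)}$.

\begin{lem}\label{lem:gap}
We have $k_w+s_w\geq2$ if $w\neq w_0$, and $s_w\geq1$ if $w\neq1,w_0$.
\end{lem}
\begin{proof}
The inequality $\ba\leq\ell$ gives the first claim. It also gives $s_w\geq0$, with equality only if the length is constant on the cell of $w$. Let $w\neq1,w_0$. The Dynkin diagram is connected, so there are adjacent simple roots with $s_\alpha w<w<s_{\alpha'}w$. Thus $w$ is neither the shortest nor the longest element of its coset $\langle s_\alpha,s_{\alpha'}\rangle w$. It therefore lies in a string of at least two elements of different lengths, and a string is contained in one left cell.
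\end{proof}

\subsection{Products of blocks}
We return to a product of blocks $Z$ of complexity $\chi$, and set $\lambda=\frac72N$.

\begin{lem}\label{lem:samecell}
The functor $K_Z$ preserves $\CD$, and the constituents $\IC_x\{k,s\}$ of $K_Z\IC_w$ satisfy $x\leq_{LR}w$. Their shifts are bounded in terms of $G$ and $\chi$. Suppose that $\chi\geq9C_0$ and that $x$ lies in the cell of $w$. Then
\[
k\leq\lambda s\quad\text{if }w\neq1,\qquad\qquad k+s\geq\tfrac32\chi\quad\text{if }w\neq w_0 .
\]
\end{lem}
\begin{proof}
On a stratum of Proposition \ref{prop:strata}, $\mu$ is the product of $m_\beta(y)$ and a map to $B$. The latter can be ignored because $\IC_w$ is $B$-equivariant. So $K_Z\IC_w$ is a successive extension of objects
\[
K_\beta\IC_w\{e+i,e\},\qquad0\leq i\leq2gr .
\]
This proves the first assertions. Since $\ell(\beta)+2gr+2e=\dim Z$, Lemma \ref{lem:C0} and \eqref{eq:dim} give $k\leq3N\chi+C_0$.

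Put $j=\max(\chi-e,0)$. At least $2j$ of the $w_i$ equal $w_0$, and conjugation by the braid of $w_0$ preserves positive braids. Hence $\beta=\beta'\pi^j$ as a braid, with $\beta'$ positive. For $x$ in the cell of $w$, Theorem \ref{thm:twist} and Lemma \ref{lem:C0} give
\[
k\geq e+jk_w-C_0,\qquad s\geq e+js_w-C_0 .
\]
Now apply Lemma \ref{lem:gap}. If $w\neq w_0$, then $k+s\geq2\chi-2C_0\geq\frac32\chi$. If the cell is intermediate, then $s\geq\chi-C_0$, so $\lambda s\geq3N\chi+C_0\geq k$.

The case $w=w_0$ remains. The constant sheaf $\IC_{w_0}$ is $G$-equivariant, so $K_Z$ tensors it with the homology of $Z$. The ring $H^*(Z)$ is generated in the bidegrees $(1,1)$ and $(d_j,d_j-1)$. Hence $0\leq k\leq2s\leq\lambda s$.
\end{proof}

\begin{prop}\label{prop:support}
Let $Z$ be any product of blocks, and let $\IC_x\{k,s\}$ be a constituent of $K_Z\IC_w$.
\begin{enumerate}
\item If $w\neq1$, then $k\leq\lambda s+C$.
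\item If $x\neq w_0$, then $k+s\geq\frac32\chi-C$.
\end{enumerate}
The constant $C$ does not depend on $Z$.
\end{prop}
\begin{proof}
Cut $Z$ into consecutive pieces of complexity $9C_0$ or $9C_0+1$, and at most one smaller piece. Apply their functors one at a time. The given constituent is reached through a chain $w=x_0\geq_{LR}x_1\geq_{LR}\cdots\geq_{LR}x$, and $(k,s)$ is the sum of the shifts at the steps. At most $|W|$ steps change the cell. These steps and the smaller piece contribute a bounded amount to $k$, $s$ and $\chi$. Lemma \ref{lem:samecell} applies to all the other steps. In case (1) the chain avoids $1$, and in case (2) it avoids $w_0$.
\end{proof}

\section{Adding twists}\label{sec:twists}

Let $\rho:Z\to G/B$ be the map $\mu B$, so that $Y$ is the fibre over the base point. The Thom class of that point pulls back to a class $[Y]\in H^{0,0}(Y)$. Acting on it gives a bigraded map
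\begin{equation}\label{eq:AY}
\CA_Y:=H^*(Z\times T)[\omega_1,\ldots,\omega_r]\longrightarrow\bigoplus H^{k,s}(Y).
\end{equation}

\subsection{Small degrees}
\begin{prop}\label{prop:stable}
The map \eqref{eq:AY} is bijective for $k+s\leq\frac32\chi-C$.
\end{prop}
\begin{proof}
The complex $R\rho_*\BQ$ is Verdier dual to $K_Z\IC_1$. By Proposition \ref{prop:support}(2), its cohomology sheaves are constant in degrees up to $\frac32\chi-C$. Replace $\rho$ by a homotopy equivalent fibration $\rho'$ with fibre $F$, and let $\mathcal Q$ be the cone of $R\rho'_*\BQ\to R\rho_*\BQ$. It has no hypercohomology. In the stated range its cohomology sheaves are locally constant, hence constant since $G/B$ is simply connected. If one of them were non-zero, the lowest such sheaf would contribute to the hypercohomology. So $\mathcal Q$ vanishes in this range, and the same is true of its cohomology with supports at the base point. Therefore
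\[
H^i(F)\to H_Y^{i+2N}(Z),\qquad a\mapsto a|_Y\cdot[Y],
\]
is bijective for $i\leq\frac32\chi-C$.

The space $F$ is the homotopy fibre product of $Z$ and $B$ over $G$. It fibres over $Z\times B$ with fibre $\Omega G$. The transgressions of the $\eta_j$ are defined on $F$, and they restrict to polynomial generators of $H^*(\Omega G)$. By Leray--Hirsch, $H^*(F)=\CA_Y$. The generators were chosen of pure type, so the isomorphism respects bidegrees.
\end{proof}

\subsection{Reflecting the shift}
The next statement is the main step. It holds for every product of blocks.

\begin{prop}\label{prop:dimensions}
If $k+\lambda s\leq D-C$, then $\dim H^{k,s}(Y)=\dim\CA_Y^{k,s}$.
\end{prop}
\begin{proof}
Let $Z_M$ be $Z$ followed by $M$ twists. Define $Y_M$ accordingly, and put $D_M=D+2NM$ and $h_M(k,s)=\dim H^{k,s}(Y_M)$. The stalk of $K_{Z_M}\IC_1$ at the base point is dual to $H^*_{Y_M}(Z_M)$. So $h_M(k,s)$ is the multiplicity of $\BQ\{k+N,s+N\}$ in this stalk.

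The decomposition of $\mathbb P^1$ into a line and a point gives a triangle
\[
\IC_1\{1,0\}\to K_\alpha\IC_1\to\IC_{s_\alpha}.
\]
Composing along $\pi$, we get a morphism $\IC_1\{2N,0\}\to K_\pi\IC_1$ whose cone has no constituent in the cell $\{1\}$. Apply $K_{Z_M}$. By Proposition \ref{prop:support}(1), the constituents of the new cone satisfy $k\leq\lambda s+C$, with $C$ independent of $M$. Taking stalks, we find
\[
h_M(k,s)=h_{M+1}(k+2N,s)\qquad\text{for }k\geq\lambda s+C .
\]
Now suppose $k+\lambda s\leq D-C$, so that $D_M-k\geq\lambda s+C$ for all $M$. Using Corollary \ref{cor:CHL} for $Y_M$ and for $Y_{M+1}$, we obtain
\[
h_M(k,s)=h_M(D_M-k,s)=h_{M+1}(D_{M+1}-k,s)=h_{M+1}(k,s).
\]
So $h_0(k,s)=h_M(k,s)$ for all $M$. For large $M$ this number is given by Proposition \ref{prop:stable}, and $\CA_{Y_M}=\CA_Y$ because a twist is contractible.
\end{proof}

\begin{cor}\label{cor:Y}
The map \eqref{eq:AY} is bijective if $k+\lambda s\leq D-C$ and $4s\leq\frac32\chi-C$.
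\end{cor}
\begin{proof}
If $k\leq3s+r$, use Proposition \ref{prop:stable}. Apart from $\omega_1$ and the $r$ exterior generators of $H^*(T)$, all generators of $\CA_Y$ satisfy $k\leq3s$. So for $k>3s+r$ the map $\omega_1:\CA_Y^{k-2,s}\to\CA_Y^{k,s}$ is bijective. By Proposition \ref{prop:dimensions}, the spaces $H^{k-2,s}(Y)$ and $H^{k,s}(Y)$ then have the same dimension. The map $\omega_1$ between them is injective or surjective by Corollary \ref{cor:CHL}, hence bijective. The claim follows by induction on $k$.
\end{proof}

\section{Fixing the monodromy}\label{sec:fixing}

\subsection{Local systems with flags}
Let $\tilde X$ be defined like $X$, with each $\CC_i$ replaced by $\tilde\CC_i=G\times^Bt_iU$. It is smooth of dimension $\tilde d=d+2\nu$. From now on $Z$ consists of $g$ handles and the punctures for $t_1,\ldots,t_{n-1}$. Then $\chi=2g+n-1$ and $D=\tilde d+2r$. Moving the last flag to the base point gives
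\[
\tilde X=R^{\irr}/B,\qquad\text{where}\quad R=\bar\mu^{-1}(t_n^{-1})\subset Y .
\]
We give $R$ the expected codimension $N+r$. Put $\sigma=(2g+n)/4$, and assume throughout that $\chi$ is large in terms of $G$.

Let $Y^\circ\subset Y$ be the locus where, for some $i$, we have $w_i=w_0$ and all flags of the gallery from $F_{i-1}$ to $F_i$ are opposite to $B$. It is open and is a union of cells. Put $R^\circ=R\cap Y^\circ$.

\begin{lem}\label{lem:open}
For each cell of $Y^\circ$, the map $S\to T$ is a translate of a split surjection. In the rows $s\leq\sigma$, restriction gives isomorphisms
\[
H^{k,s}(Y)\cong H^{k,s}(Y^\circ),\qquad H^{k,s}(R^\circ)\cong H^{k,s}(R)\cong H^{k,s}(R^{\irr}),
\]
and similarly for $H_T^{k,s}$.
\end{lem}
\begin{proof}
A reduced expression of $w_0$ involves every simple root. So on a cell of $Y^\circ$ the letters of Proposition \ref{prop:cells} include all the coroots $w_0\alpha^\vee$. These form a basis of the cocharacter lattice, because $G$ is simply connected.

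Consider a cell outside $Y^\circ$. A walk that stays throughout a reduced expression of $w_0$ must be at $w_0$. So each index with $w_i=w_0$ accounts for a step up or down, and there are at least $2\chi-2e$ such indices. Thus $2p\geq2\chi-2e$, and the cell has codimension $e+p\geq\chi$ in $Z$.

Next let $P$ be a proper parabolic subgroup. The locus in $\tilde\CC_i$ where the monodromy lies in $P$ has dimension at most $\dim P-r$, as one sees over each $P$-orbit of flags. So its codimension is at least $\dim G/P$. Letting $P$ vary, the reducible tuples have codimension at least $(\chi-1)\dim G/P\geq\chi-1$ in $Z$. Now apply Lemma \ref{lem:codim}.
\end{proof}

\begin{prop}\label{prop:HL}
In the rows $s\leq\sigma$, the cohomology of $\tilde X$ has even weights and $\omega_1$ has the Lefschetz property with middle weight $\tilde d$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:open}, it suffices to treat $H_T^{k,s}(R^\circ)$, and we do so cell by cell. The intersection of $R$ with a cell is an iterated affine bundle over a coset $S'$ of a subtorus with Lie algebra $\ker\varphi$. Since $\varphi$ is surjective, \eqref{eq:moment} shows that $\psi$ is injective and that $\ker\varphi$ is the $\omega$-orthogonal of $\operatorname{im}\psi$. By Proposition \ref{prop:nondeg}, $\omega$ descends to a non-degenerate form on the torus $S'/T$, of dimension $\dim S-2r$. The ring $H_T^*(S')=H^*(S'/T)$ embeds in $H^*(S')$, so the equivariant class $\omega_1$ acts through this form. The middle weight is $D-2r=\tilde d$.
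\end{proof}

\subsection{Removing the eigenvalues}
\begin{prop}\label{prop:flags}
The map $H^*_T(Z)[\omega_1,\ldots,\omega_r]\to\bigoplus H^{k,s}(\tilde X)$ is bijective for $s\leq\sigma$ and $k\leq\tilde d/2$.
\end{prop}
\begin{proof}
Let $\CG$ be the Verdier dual of $\bar\mu_!\BQ_{Y^\circ}$, shifted so that its cohomology on $T$ gives the groups $H^{k,s}(Y^\circ)$. By Lemma \ref{lem:open}, it is a successive extension of constant Tate complexes. Choose coordinate cosets $\{t_n^{-1}\}=T_0\subset T_1\subset\cdots\subset T_r=T$, and put
\[
V_j=\Gr^WH^*(T_j,\CG),\qquad\CA_j=H^*(Z\times T_j)[\omega_1,\ldots,\omega_r].
\]
The map \eqref{eq:AY} induces maps $\CA_j\to V_j$. Since $\CG$ is locally constant, its stalks and costalks agree up to a shift. So $V_0^{k,s}=H^{k,s}(R^\circ)$, and $\CA_0\to V_0$ is the action on the Thom class.

We claim that $\CA_j\to V_j$ is bijective in the region
\[
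\Omega_j=\{(k,s):\ s\leq\sigma,\ \ k+s\leq\tilde d/2+\sigma+2j\}.
\]
On $\Omega_r$ we have $k+\lambda s\leq D/2+r+\lambda\sigma$ and $4s\leq\chi+1$. Here $\lambda\sigma=\frac78N(\chi+1)$, while $D/2\geq N(\chi-1)$ by \eqref{eq:dim}. So for large $\chi$ the case $j=r$ follows from Corollary \ref{cor:Y} and Lemma \ref{lem:open}.

To pass from $j$ to $j-1$, write $T_j=T_{j-1}\times\BC^*$, and let $\theta$ generate $H^1(\BC^*)$. Then $\CA_j=\CA_{j-1}\oplus\theta\CA_{j-1}$. There is a Wang sequence
\[
V_j^{k+1,s-1}\xrightarrow{\mathrm{res}}V_{j-1}^{k+1,s-1}\xrightarrow{\ \partial\ }V_{j-1}^{k,s}\xrightarrow{\ \delta\ }V_j^{k+1,s}\xrightarrow{\mathrm{res}}V_{j-1}^{k+1,s},
\]
in which $\partial$ is the logarithm of the monodromy and $\delta\circ\mathrm{res}=\theta$. To obtain it with its weights, tensor $\CG$ with $0\to\BQ\to\mathcal L\to\mathcal L(-1)\to0$, where $\mathcal L$ is the variation of polynomials in the logarithm on $\BC^*$. The cohomology of $\CG\otimes\mathcal L$ on $T_j$ is that of $\CG$ on $T_{j-1}$, because this holds for constant complexes.

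If $a\in\CA_{j-1}$ maps to zero in $V_{j-1}$, then $\theta a$ maps to zero in $V_j$. So $\CA_{j-1}\to V_{j-1}$ is injective in bidegree $(k,s)$ whenever $(k+1,s)\in\Omega_j$.

We prove surjectivity on $\Omega_{j-1}$ by induction on $s$. Given $v\in V^{k,s}_{j-1}$, write $\delta v=a'+\theta a$ with $a,a'\in\CA_{j-1}$. Since $\mathrm{res}\circ\delta=0$ and $(k+2,s)\in\Omega_j$, the injectivity just proved gives $a'=0$. Hence $v-a$ is in the image of $\partial$. By induction $V_{j-1}^{k+1,s-1}$ consists of tautological classes. These extend to $V_j$, so $\partial$ kills them. Thus $v=a$, and the claim is proved.

By the case $j=0$ and Lemma \ref{lem:open}, $\CA_0$ is the cohomology of $R^{\irr}$ in the region $\Omega_0$. Consider the spectral sequence
\[
H^*(BT)\otimes H^*(R^{\irr})\Longrightarrow H^*(\tilde X).
\]
The classes of $H^*(Z)$ and the $\omega_j$ extend equivariantly, so they are permanent cycles. The region $\Omega_0$ is stable under subtracting $(1,1)$, the bidegree of $H^2(BT)$. It is also stable under subtracting $(0,1)$, the bidegree of the differentials. Hence no differential enters or leaves this region, and the proposition follows.
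\end{proof}

\subsection{Removing the flags}
The last step is a standard transfer argument. It replaces the projection to the sign representation in \cite[\S8]{M1}; compare also \cite{Su}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The groups $L_i$ are connected because $G$ is simply connected. The variety $\tilde\CC_i$ is a vector bundle over $\CC_i'=G/(B\cap L_i)$. The map $\CC_i'\to\CC_i$ is a bundle of flag varieties of $L_i$, and on each of its fibres this vector bundle is the cotangent bundle. Defining $X'$ with the $\CC_i'$, we get maps of smooth stacks
\[
X\xleftarrow{\ p\ }X'\xrightarrow{\ i\ }\tilde X .
\]
Here $p$ is a bundle of flag varieties of dimension $\nu$, and $i$ is a closed embedding of codimension $\nu$. The map $i_*p^*$ has bidegree $(\nu,\nu)$. Its composite with $p_*i^*$ is multiplication by the Euler characteristic of the fibre of $p$, up to sign, and this number is non-zero.

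The classes $i^*\omega_j$ and $p^*\omega_j$ are transgressions of the same class, so they differ by an ambient class. We adjust $\omega_j$ on $\tilde X$ to make them equal. The maps $i_*p^*$ and $p_*i^*$ then commute with the $\omega_j$. By transversality, they are compatible with the same maps on the ambient spaces. So $\CA\to\bigoplus H^{k,s}(X)$, shifted by $(\nu,\nu)$, is a direct summand of the map in Proposition \ref{prop:flags}. Since $\tilde d/2-\nu=d/2$, statements (1) and (2) follow from Propositions \ref{prop:flags} and \ref{prop:HL}. The latter also shows that these rows contain no odd weights.

The coefficient of $u^s$ in $A(z,u)$ is $A_s(z)/(1-z^2)$, where $A_s$ is a polynomial of degree at most $3s$. For large $\chi$ we have $3s\leq3\sigma-3\nu\leq d/2$. The coefficient of $u^s$ in $A(z,u)+z^dA(z^{-1},u)$ is the polynomial
\[
\frac{A_s(z)-z^{d+2}A_s(z^{-1})}{1-z^2}.
\]
It is symmetric about degree $d/2$, and up to that degree it agrees with $A_s(z)/(1-z^2)$. By (1) and (2), the $s$-th row of $X$ has the same two properties. This proves (3).
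\end{proof}

\end{document}
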